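\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Spontaneous Parity Violation:\\ the See-saw Bound on the Spontaneous Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimal Left-Right symmetric theory with parity, right-handed quark mixing depends on one unknown, $\epsilon=\sin a\tan2\beta$, which quark masses limit to about $0.05$. We show that the type I see-saw limits it far more strongly. The bound holds to all orders in $\epsilon$ and for any heavy neutrino mixing. For hierarchical light neutrinos it is of order $10^{-4}\sqrt{m_N/{\rm TeV}}$, and its leading coefficient is optimal. A value well above $10^{-2}\sqrt{m_N/{\rm TeV}}$ requires a sum rule for the light neutrinos, and then fixes the flavor structure of the Dirac mass.
\end{abstract}

\section{Introduction}

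A spontaneously broken symmetry leaves traces in the spectrum. In the Left-Right Symmetric Model (LRSM)~\cite{LR}, parity makes the Dirac Yukawa couplings Hermitian. As reviewed by Senjanovi\'c and Tello~\cite{review}, two predictions follow:
\begin{itemize}
\item the right-handed (RH) quark mixing matrix $V_R$ is a function of the CKM matrix, the quark masses and one parameter $\epsilon$~\cite{STquark};
\item the see-saw~\cite{seesaw} can be untangled, so that the Dirac mass $M_D$ follows from the light and heavy mass matrices $M_\nu$ and $M_N$. This is done analytically for $\epsilon=0$~\cite{STlepton,ST18} and numerically otherwise~\cite{Kiers}.
\end{itemize}
In both cases $\epsilon$ is an input. How large can it be?

Quark masses give $\epsilon\lesssim2m_b/m_t\simeq0.05$~\cite{MNNS,STquark}. Without an axion, strong CP makes $\epsilon$ negligible and pushes $M_{W_R}$ to about 20~TeV~\cite{MN}. With an axion, a $W_R$ near the LHC reach survives for $\epsilon\simeq0.01$~\cite{BMN,Dekens}. The question therefore matters for experiment.

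Leptons feel the same $\epsilon$. It was noticed in~\cite{ST18} that, for one generation, parity bounds the Dirac mass from below. Recently Tello found $\epsilon\lesssim{\cal O}(m_\nu/m_\tau)$ in the version of the theory with purely Dirac neutrinos~\cite{Tello}. These arguments do not carry over to the three-generation see-saw. There $M_D$ can be arbitrarily large at fixed light and heavy masses~\cite{CI,KS07}, and then even the charged lepton mass matrix can be far from Hermitian. We know of no earlier bound that allows for this freedom.

Here we derive one. Let $m_0$ be the lightest neutrino mass, $m_N$ the largest heavy mass and $V$ the PMNS matrix. We find the following.
\begin{itemize}
\item Every light spectrum obeys the inequality \eqref{main}. For small $m_0$ it reads approximately
\begin{equation}\label{headline}
\epsilon\lesssim\frac{2\sqrt{m_0\,m_N}}{m_\tau|V_{\tau0}|^2-m_\mu|V_{\mu0}|^2}\,.
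\end{equation}
A massless neutrino forces $\epsilon=0$.
\item For small $m_0$ the bound is attained, at leading order in $\epsilon$.
\item Large $\epsilon$ with light $N$'s is possible only near the sum rule \eqref{sumrule}. The squared Dirac couplings to $e,\mu,\tau$ are then close to the ratio $0:m_\mu:m_\tau$.
\end{itemize}
The setting is that of~\cite{review}: tree level, the type I see-saw formula, and no running of parameters. A type II term is discussed in Section~\ref{sec:quark}.

\section{Spontaneous breakdown of parity in the lepton sector}

We use the conventions of~\cite{ST18}. The bi-doublet vev $v\,{\rm diag}(\cos\beta,-e^{-ia}\sin\beta)$ gives
\begin{equation}
M_D=-v\,(Y_1\cos\beta+Y_2\,e^{-ia}\sin\beta),\qquad
M_e=v\,(Y_1e^{-ia}\sin\beta+Y_2\cos\beta),
\end{equation}
with $Y_{1,2}$ Hermitian. Hence $M_e-M_e^\dagger=i\epsilon\,(M_D+e^{-ia}\tan\beta\,M_e^\dagger)$, where $\epsilon=\sin a\tan2\beta$. Write $M_e=E_L\,m\,E_R^\dagger$ with $m={\rm diag}(m_e,m_\mu,m_\tau)$, and set $U_e=E_R^\dagger E_L$. In the charged lepton mass basis the relation becomes~\cite{ST18}
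\begin{equation}
i\epsilon M_D=U_e\,m\,U_e-(1+i\epsilon e^{-ia}\tan\beta)\,m .
\end{equation}
The bracket equals $re^{i\chi}$ with $r=\sqrt{1+\epsilon^2}$. We put $U_e=e^{i\chi/2}W$ and absorb $e^{i\chi}$, together with the sign of $\epsilon$, in the phase of the RH neutrinos. From now on $\epsilon>0$, and the lepton sector is described by
\begin{equation}\label{system}
i\epsilon M_D=WmW-r\,m,\qquad M_\nu=-M_D^T\frac1{M_N}M_D .
\end{equation}
Conversely, every unitary $W$ arises from Hermitian Yukawas: take $M_e=U_em$, read off $Y_1$ from $M_e-M_e^\dagger$, and then $Y_2$ from $M_e$. We assume nothing about $W$, or about the invertible symmetric matrix $M_N$.

Write $M_\nu=V^*{\rm diag}(m_i)V^\dagger$ and call $\nu_i$ the columns of $V$. The index $0$ denotes the lightest state and $j$ the other two. The largest light mass is $\bar m$. We also define
\begin{equation}
\kappa=\frac{\epsilon}{1+r}=\frac{r-1}{\epsilon}\simeq\frac\epsilon2,\qquad d=\sqrt{m_N\bar m},\qquad X=mW,\qquad T=X-rX^\dagger=i\epsilon W^\dagger M_D .
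\end{equation}
Singular values are ordered as $\sigma_1\ge\sigma_2\ge\sigma_3$, and $\|\cdot\|=\sigma_1$. The last relation can be inverted:
\begin{equation}\label{invert}
X=-\frac{T+rT^\dagger}{\epsilon^2}\qquad\Rightarrow\qquad\|M_D\|\ge\kappa\,m_\tau .
\end{equation}

\section{Squeezing the Dirac mass}

The see-saw does not limit the norm of $M_D$, but it keeps $M_D$ small in certain directions. Parity keeps it large in others. The bound will come from showing that these directions overlap.

We start with the see-saw, which has two consequences. First, there is a \emph{real} subspace ${\cal V}\subset\mathbb C^3$, of real dimension at least three, on which $x^TM_\nu x$ is real and
\begin{equation}\label{S1}
|M_Dx|^2\le m_N\;x^TM_\nu x .
\end{equation}
Indeed, write $M_N=U_N\,{\rm diag}(m_{N_k})\,U_N^T$ and $y=U_N^\dagger M_Dx$, so that $x^TM_\nu x=-\sum_ky_k^2/m_{N_k}$. The three real equations ${\rm Re}\,y=0$ define ${\cal V}$.

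Second, only one singular value can be large:
\begin{equation}\label{S2}
\sigma_2(M_D)\le d .
\end{equation}
Singular value inequalities for the see-saw are familiar~\cite{sv}, and this one has a short proof. Suppose $\sigma_2>0$, and let $E$ be a complex plane on which $|M_Dx|\ge\sigma_2|x|$. The planes $M_DE$ and $(M_N^{-1}M_DE)^*$ intersect in $\mathbb C^3$. So there are unit vectors $x,x'\in E$ with $M_Dx'$ parallel to $(M_N^{-1}M_Dx)^*$. Then $\bar m\ge|x'^TM_\nu x|=|M_Dx'|\,|M_N^{-1}M_Dx|\ge\sigma_2^2/m_N$.

We turn to parity. Define
\begin{equation}
Q_0={\rm diag}(-m_e,-m_\mu,m_\tau),\qquad\vartheta=\sqrt{1-|W_{ee}|^2},\qquad\mu_1=60~{\rm MeV}.
\end{equation}
For every $\epsilon$, every $W$ and every $x\in\mathbb C^3$,
\begin{equation}\label{P1}
|x|\,|M_Dx|\ge\kappa\;x^\dagger(Q_0-\mu_1\vartheta)\,x .
\end{equation}
To prove this, take $|x|=1$ and set $x'=Wx$, $z=x^\dagger mx'$. Since $Tx=mx'-rW^\dagger mx$ and $x^\dagger Tx=z-rz^*$, we have
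\begin{equation}
\epsilon|M_Dx|\ge r|mx|-|mx'|,\qquad|M_Dx|\ge\kappa|z| .
\end{equation}
If $|mx'|\le|mx|$, the first inequality gives $|M_Dx|\ge\kappa|mx|\ge\kappa\,x^\dagger Q_0x$, and we are done.

Otherwise put $p_\alpha=|x_\alpha|^2$ and $p'_\alpha=|x'_\alpha|^2$. Two rank-one projectors with overlap $|W_{ee}|$ differ by $\vartheta$ in norm, so $|p_e'-p_e|\le\vartheta$. Moreover
\begin{equation}
0\le|mx'|^2-|mx|^2=(m_\tau^2-m_\mu^2)(p'_\tau-p_\tau)-(m_\mu^2-m_e^2)(p'_e-p_e).
\end{equation}
With $\zeta=m_\mu^2/(m_\tau^2-m_\mu^2)$, this yields $p'_\tau\ge p_\tau-\zeta\vartheta$, and hence $p'_\mu\le p_\mu+(1+\zeta)\vartheta$. A geometric mean lies between the minimum and the arithmetic mean, so
\begin{align}
|z|&\ge m_\tau\sqrt{p_\tau p'_\tau}-m_\mu\sqrt{p_\mu p'_\mu}-m_e\sqrt{p_ep'_e}\nonumber\\
&\ge x^\dagger Q_0x-\vartheta\left[\zeta m_\tau+\tfrac12(1+\zeta)m_\mu+\tfrac12m_e\right].
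\end{align}
The bracket equals $59.6$~MeV, which proves \eqref{P1}.

It remains to control $\vartheta$, and we do so in two ways. For $\alpha=\mu,\tau$,
\begin{equation}\label{entries}
T_{\alpha e}=m_\alpha W_{\alpha e}-rm_eW_{e\alpha}^*,\qquad T_{e\alpha}=m_eW_{e\alpha}-rm_\alpha W_{\alpha e}^* .
\end{equation}
Using $WTW^\dagger=Wm-rmW^\dagger$, one finds $m_\alpha T_{\alpha e}-m_e(WTW^\dagger)_{\alpha e}=(m_\alpha^2-m_e^2)W_{\alpha e}$. Thus $|W_{\alpha e}|\le\epsilon\|M_D\|/(m_\alpha-m_e)$, and
\begin{equation}\label{thetaA}
\vartheta\le1.01\,\epsilon\,\|M_D\|/m_\mu .
\end{equation}

The second estimate holds however large $M_D$ is. It requires only
\begin{equation}\label{range}
\epsilon\le0.1,\qquad\epsilon\,d\le m_e .
\end{equation}
The first condition follows from the quark bound. The second then holds for $m_N\le250$~TeV and $\bar m\le0.1$~eV.

Consider the $2\times2$ block of $T$ with indices $(e,\alpha)$. Its norm is at most $(1+r)m_\alpha$. By \eqref{S2}, its smaller singular value is at most $\epsilon d\le m_e$. So its determinant is at most $(1+r)m_\alpha m_e$ in modulus. Since $|T_{ee}T_{\alpha\alpha}|\le(1+r)^2m_em_\alpha$, we get $|T_{\alpha e}T_{e\alpha}|\le(1+r)(2+r)m_em_\alpha$. Both entries in \eqref{entries} have modulus at least $m_\alpha|W_{\alpha e}|-rm_e$. Therefore
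\begin{equation}
|W_{\alpha e}|\le\sqrt{(1+r)(2+r)\,m_e/m_\alpha}+r\,m_e/m_\alpha .
\end{equation}
This gives $|W_{\mu e}|<0.176$ and $|W_{\tau e}|<0.042$, so $\vartheta<0.19$. Inserting it in \eqref{P1},
\begin{equation}\label{P2}
|x|\,|M_Dx|\ge\kappa\left[q(x)-\mu_0|x|^2\right],\qquad q(x)=m_\tau|x_\tau|^2-m_\mu|x_\mu|^2,
\end{equation}
with $\mu_0=12$~MeV. If \eqref{range} is dropped, $\vartheta\le1$ shows that \eqref{P2} still holds with $\mu_0=61$~MeV.

\section{Bounding the spontaneous phase}

Let $Q={\rm diag}(0,-m_\mu,m_\tau)-\mu_0$. Our central result is that, for every $\lambda>0$,
\begin{equation}\label{main}
m_N\ge\kappa^2\Lambda_3(\lambda),\qquad
\Lambda_3=\text{third smallest eigenvalue of }
\begin{pmatrix}2\lambda Q&-\lambda^2M_\nu^*\\-\lambda^2M_\nu&2\lambda Q\end{pmatrix}.
\end{equation}
The same holds with $Q=Q_0-\mu_1\vartheta$. Notice that $\Lambda_3$ involves low energy data only. The heavy mixings, the lighter heavy masses and the matrix $W$ have all dropped out.

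To see this, note that the matrix in \eqref{main} has the same eigenvalues as the real quadratic form
\begin{equation}\label{form}
{\cal F}(x)=2\lambda\,x^\dagger Qx-\lambda^2\,{\rm Re}\,x^TM_\nu x
\end{equation}
on $\mathbb C^3=\mathbb R^6$. For $x\in{\cal V}$, \eqref{P2} (or \eqref{P1}) and \eqref{S1} give
\begin{equation}
2\lambda\,x^\dagger Qx\le\frac{2\lambda}{\kappa}|x|\,|M_Dx|\le\frac{m_N}{\kappa^2}|x|^2+\lambda^2\frac{|M_Dx|^2}{m_N}\le\frac{m_N}{\kappa^2}|x|^2+\lambda^2x^TM_\nu x .
\end{equation}
So ${\cal F}\le m_N|x|^2/\kappa^2$ on a three-dimensional real subspace. The min-max principle gives \eqref{main}.

No hierarchy is needed. Take for instance $M_\nu=\bar m\,\mathbf 1$ and $\lambda=(m_\tau+m_\mu)/\bar m$. Then $\Lambda_3=(m_\tau+m_\mu)(m_\tau-m_\mu-2\mu_0)/\bar m$. For $\bar m=0.1$~eV and $m_N=1$~TeV, this means $\epsilon<3.6\times10^{-4}$.

Since the Majorana phases are unknown, a closed form that does not involve them is useful. For $0<t<\min_jm_j$ define
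\begin{equation}
F_i(\phi)=\left|\sqrt{m_\tau}\,V_{\tau i}+e^{i\phi}\sqrt{m_\mu}\,V_{\mu i}\right|^2,\qquad
\gamma(\phi)=t\left[\frac{F_0(\phi)}{m_0+t}-\sum_j\frac{F_j(\phi)}{m_j-t}\right].
\end{equation}
The function $\gamma$ has the form $A+B\cos(\phi-\phi_0)$. Let $\gamma_\pm=A\pm|B|$. If $\gamma_->0$ and $q(\nu_0)>0$, then
\begin{equation}\label{closed}
m_N\,t\ge4\kappa^2\,G\,(G-\mu_0),\qquad G=\sqrt{\gamma_+\gamma_-}\,.
\end{equation}

The derivation goes as follows. Write $x=\sum_i\xi_i\nu_i$. The vectors with both $\xi_j$ imaginary form a real subspace of dimension four, which must share a unit vector $x$ with ${\cal V}$. For this vector, \eqref{S1} gives
\begin{equation}\label{L}
t+\frac{|M_Dx|^2}{m_N}\le L(x)\equiv(m_0+t)|\xi_0|^2-\sum_j(m_j-t)|\xi_j|^2 .
\end{equation}
Let $\ell_\phi(x)=\sqrt{m_\tau}\,x_\tau+e^{i\phi}\sqrt{m_\mu}\,x_\mu$. Wherever $L>0$, the reversed Cauchy--Schwarz inequality for the Lorentzian form $L$ gives $|\ell_\phi|^2\ge\gamma(\phi)L/t$. Choose $\phi$ so that the two terms of $\ell_\phi$ are in phase. Then
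\begin{equation}
|q|=|\ell_\phi|\,|\ell_{\phi+\pi}|\ge\sqrt{\gamma(\phi)\gamma(\phi+\pi)}\;L/t\ge G\,L/t .
\end{equation}
The region $L>0$ is connected and contains $\nu_0$, so $q$ is positive throughout it. With $\rho=|M_Dx|$, \eqref{P2} and \eqref{L} now yield
\begin{equation}
\rho\ge\kappa\left(G-\mu_0+\frac{G\rho^2}{m_Nt}\right).
\end{equation}
The discriminant of this quadratic inequality must be non-negative, which is \eqref{closed}. The argument also works if the $m_j$ are replaced by lower bounds exceeding $t$.

For $t=m_0\to0$ one has $G\to q(\nu_0)/2$. This gives \eqref{headline}, up to a relative correction of order $\mu_0/q(\nu_0)$.

Table~\ref{tab} is obtained by substitution in \eqref{closed}, with inputs close to the global fit~\cite{nufit} and $\sin^2\theta_{13}=0.022$.
\begin{itemize}
\item For normal ordering we take $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{23}=0.47$, $\delta=\pi$, and splittings $7.5\times10^{-5}$ and $2.5\times10^{-3}~{\rm eV}^2$. The extrema of $\gamma$ are at $\phi=0,\pi$, where the $F_i$ are $(0.275,0.215,1.393)$ and $(0.537,0.799,0.547)$~GeV.
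\item For inverted ordering we take $\sin^2\theta_{23}=0.55$ and $m_j\ge49$~meV. Here $F_0$ ranges from $0.417$ to $1.260$~GeV and $\sum_jF_j=m_\mu+m_\tau-F_0$, for any $\delta$.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
ordering&$m_0$ [meV]&$t$ [meV]&$G$ [MeV]&limit on $\epsilon/\sqrt{m_N/{\rm TeV}}$\\
\hline
normal&0.1&0.1&184&$5.7\times10^{-5}$\\
&1&0.5&89&$2.8\times10^{-4}$\\
&3&0.8&20&$2.3\times10^{-3}$\\
inverted&1&1&331&$9.8\times10^{-5}$\\
&5&2.5&152&$3.5\times10^{-4}$\\
&10&1.5&34&$1.5\times10^{-3}$\\
\hline
\end{tabular}
\caption{Upper limits on $\epsilon$ in the range \eqref{range}, valid for all Majorana phases and all heavy neutrino mixings. The limit from quark masses is about $5\times10^{-2}$.}
\label{tab}
\end{table}

The case $m_0=0$ needs no restriction on $\epsilon$ or $m_N$. Here $\det M_D=0$. A null vector of $M_D$ is also a null vector of $M_\nu$, so $M_D\nu_0=0$. For $\epsilon\neq0$, \eqref{P1} would require
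\begin{equation}
q_0\equiv\nu_0^\dagger Q_0\nu_0\le60~{\rm MeV}.
\end{equation}
For normal ordering, the $3\sigma$ ranges~\cite{nufit} give $|V_{\tau1}|>0.24$ and $|V_{e1}|^2>0.63$, so $q_0>68$~MeV. For inverted ordering $q_0>500$~MeV. A massless neutrino therefore implies $\epsilon=0$.

\section{Reaching the bound}

Could a better argument do better? For hierarchical neutrinos it could not. Fix $V$, with $q_0>0$, and the two masses $m_j$, and take $m_0$ small enough. Consider all solutions of \eqref{system} with this $M_\nu$ and with $\|M_D\|$ below some fixed value. We show that, as $\epsilon\to0$,
\begin{equation}\label{sharp}
\inf m_N=\kappa^2\Lambda_*\left[1+{\cal O}(\epsilon)\right],\qquad
\Lambda_*=\max_\lambda\Lambda_3(\lambda)\big|_{Q=Q_0}=\frac{q_0^2}{m_0}+{\cal O}(m_0^0).
\end{equation}
The lower bound follows from \eqref{main} with $Q=Q_0-\mu_1\vartheta$ and \eqref{thetaA}. We must construct a solution that reaches it.

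Put $Q=Q_0$ and $\lambda=l/m_0$ in \eqref{form}. As $m_0\to0$, two eigenvalues of $m_0{\cal F}$ tend to $-\infty$ and two to $+\infty$. The other two are $2lq_0\mp l^2+{\cal O}(m_0)$. Hence $\Lambda_3$ is a simple eigenvalue, with a local maximum at $l=q_0+{\cal O}(m_0)$. Call this maximum $\Lambda_*$. Its unit eigenvector $x=\nu_0+{\cal O}(m_0)$ satisfies
\begin{equation}\label{eig}
2\lambda Q_0x-\lambda^2M_\nu^*x^*=\Lambda_*x .
\end{equation}
It follows that $x^TM_\nu x$ is real. Stationarity in $\lambda$ gives $x^\dagger Q_0x=\lambda\,x^TM_\nu x$, and so $\Lambda_*=\lambda\,x^\dagger Q_0x$.

The vector $w=i(\Lambda_*/\lambda-Q_0)x$ is therefore orthogonal to $x$. With $P_x=1-xx^\dagger$ and any fixed real $h\ne0$, define
\begin{equation}
H=wx^\dagger+xw^\dagger+hP_x,\qquad Z=H+iQ_0,\qquad{\cal N}=-ZM_\nu^{-1}Z^T .
\end{equation}
Then $Zx=i(\Lambda_*/\lambda)x$, and \eqref{eig} gives $Z^Tx^*=i\lambda M_\nu x$. Together these imply ${\cal N}x^*=\Lambda_*x$. Since ${\cal N}$ is symmetric and $P_xZ=P_x(h+iQ_0)P_x$,
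\begin{equation}
{\cal N}=\Lambda_*\,xx^T-P_x(h+iQ_0)\,\big[P_xM_\nu^{-1}P_x^T\big]\,(h+iQ_0)P_x^T .
\end{equation}
The square bracket stays bounded as $m_0\to0$, because $P_x\nu_0={\cal O}(m_0)$. Thus $\|{\cal N}\|=\Lambda_*$ for small $m_0$. Also, $Z$ is block triangular with invertible diagonal blocks.

To embed $Z$ in the theory, take
\begin{equation}
W=S\,e^{i\Omega},\qquad S={\rm diag}(-1,-1,1),\qquad\Omega_{\alpha\beta}=\frac{\epsilon\kappa\,H_{\alpha\beta}}{(Q_0)_{\alpha\alpha}+(Q_0)_{\beta\beta}} .
\end{equation}
The first equation in \eqref{system} gives $M_D=\kappa SZ+{\cal O}(\epsilon^3)$. The second is solved by $M_N=-M_DM_\nu^{-1}M_D^T$, whose largest mass is $\kappa^2\Lambda_*[1+{\cal O}(\epsilon^2)]$. The lower bound holds for every $\lambda$, so the local maximum is also the global one. This proves \eqref{sharp}.

For $\kappa\sim10^{-4}$ and $h\sim m_\tau$, the $\nu$--$N$ mixing in this solution is of order $10^{-6}$, well inside the see-saw regime.

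\section{The way out: a sum rule}

For larger $m_0$, the bound \eqref{main} can become empty at certain Majorana phases. What does a large $\epsilon$ require then? The relevant scale is
\begin{equation}
\eta=\frac d\kappa\simeq\frac{2\sqrt{m_N\bar m}}{\epsilon}.
\end{equation}
One always has $\eta\ge m_e$. Suppose further that $\eta\le m_\mu/2$ and $\epsilon\le0.1$. For $\bar m=0.05$~eV, the first condition means $\epsilon\gtrsim0.009\sqrt{m_N/{\rm TeV}}$. Let $u$ be the leading right singular vector of $M_D$, and let $s=1-|u_\tau|^2$. Then
\begin{equation}\label{locked}
\left|s-\frac{m_\mu}{m_\mu+m_\tau}\right|\le1.2\,\frac{\eta+\epsilon^2m_\mu}{m_\tau},\qquad
|u_e|\le\frac{1.5\,\eta}{\sqrt{m_\mu m_\tau}},\qquad
\bar m\,\big|u^\dagger M_\nu^{-1}u^*\big|\le\frac{\eta^2}{m_\tau^2}.
\end{equation}
Up to these errors, $u\propto(0,e^{-i\phi}\sqrt{m_\mu},\sqrt{m_\tau})$ for some $\phi$, and the light neutrinos obey
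\begin{equation}\label{sumrule}
\sum_i\frac{\left(\sqrt{m_\tau}\,V_{\tau i}+e^{i\phi}\sqrt{m_\mu}\,V_{\mu i}\right)^2}{m_i}=0 .
\end{equation}
Once $\phi$ is eliminated, this is one real condition on the masses and Majorana phases. It cannot be met if $F_0/m_0>\sum_jF_j/m_j$ for all $\phi$. That is precisely the condition $\gamma_->0$ for small $t$.

To prove \eqref{locked}, let $P=1-uu^\dagger$, $b=PXu$ and $b'=PX^\dagger u$. By \eqref{S2}, $\|TP\|\le\epsilon d$. Using \eqref{invert} and $u^\dagger TP=b'^\dagger-rb^\dagger$, we obtain
\begin{equation}\label{small}
\|PXP\|\le\eta,\qquad|b'-rb|\le(r-1)\eta .
\end{equation}
Since $XX^\dagger=m^2$,
\begin{equation}\label{compress}
Pm^2P=bb^\dagger+(PXP)(PXP)^\dagger .
\end{equation}
A unit vector $x$ orthogonal to $u$ and $b$ thus has $|mx|\le\eta$. In particular $\eta\ge m_e$.

The matrix $X-PXP$ has rank at most two. Its $2\times2$ minors show that the product of its two largest singular values is $|b||b'|$. By Weyl's inequality, these singular values lie within $\eta$ of $m_\tau$ and $m_\mu$. From \eqref{small}, $|b|\le m_\tau$ and $\eta\le m_\mu$, the quantities $|b||b'|$ and $r|b|^2$ differ by at most $(r-1)m_\mu m_\tau$. Hence
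\begin{equation}
(1-\epsilon^2)m_\mu m_\tau-\eta(m_\mu+m_\tau)\le|b|^2\le m_\mu m_\tau+\eta(m_\mu+m_\tau)+\eta^2 .
\end{equation}
The number $m_\mu^2+(m_\tau^2-m_\mu^2)s$ lies between the largest eigenvalue and the trace of $Pm^2P$. By \eqref{compress}, it therefore lies between $|b|^2$ and $|b|^2+2\eta^2$. Solving for $s$ gives the first inequality in \eqref{locked}, and also $s\le1.6\,m_\mu/m_\tau$.

The vector $x$ found above has $|x_e|^2\ge1-\eta^2/m_\mu^2\ge3/4$. Its orthogonality to $u$ implies $|u_e||x_e|\le\eta\,(s/m_\mu^2+1/m_\tau^2)^{1/2}$, which gives the second inequality.

Finally, let $y$ be the leading left singular vector of $M_D$. From $M_N=-M_DM_\nu^{-1}M_D^T$ we get $y^\dagger M_Ny^*=-\sigma_1^2\,u^\dagger M_\nu^{-1}u^*$. Since $\sigma_1\ge\kappa m_\tau$, the third inequality follows.

The exception is real, as one can see in the limit $m_e=0$. Put $B^2=m_\mu m_\tau/r$. Choose orthonormal vectors $n,u$ in the $\mu\tau$ plane with $|mn|=B$. This fixes $s=m_\mu/(m_\mu+m_\tau)+{\cal O}(\epsilon^2)$ and leaves $\phi$ free. The matrix
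\begin{equation}
X=B\,nu^\dagger+rB\,un^\dagger+\frac{u^\dagger m^2n}{B}\,uu^\dagger
\end{equation}
satisfies $XX^\dagger=m^2$, so $X=mW$ with $W$ unitary. It also gives $T=Tuu^\dagger$. If $u^\dagger M_\nu^{-1}u^*=0$, then $M_DM_\nu^{-1}M_D^T=0$. Now $\det M_D$ is analytic in $W$, and it is nonzero when $W$ exchanges $e$ and $\mu$. So there are invertible $M_D$ arbitrarily close to this point, and \eqref{system} puts no lower bound on $m_N$.

\section{Quark sector and LHC searches}\label{sec:quark}

The differences between $V_R$ and the CKM matrix start at first order in $\epsilon$, and the RH phases are of order $\epsilon\,m_t/2m_b$~\cite{STquark,review}. Over the range allowed by quark masses, these phases reach order one. Now take $m_N\simeq1$~TeV, with $m_0\le1$~meV for normal ordering or $m_0\le5$~meV for inverted ordering. Table~\ref{tab} reduces the phases to order $10^{-2}$ or less. To that accuracy $V_R$ equals the CKM matrix up to signs, whether or not there is an axion.

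This bears on the scale of the theory. With an axion, the limit $M_{W_R}\gtrsim5.5$~TeV of~\cite{Dekens} is approached through a cancellation in $\varepsilon_K$ at $\epsilon\simeq0.01$. For the light spectra just quoted, this value requires $m_N>800$~TeV. Since $m_N$ is $M_{W_R}$ times a ratio of a Yukawa to a gauge coupling, it is incompatible with a $W_R$ at the LHC and perturbative couplings.

Suppose instead that $\epsilon$ turns out to be large, with $N$'s light enough for the Keung--Senjanovi\'c process~\cite{KS}. Then \eqref{locked} applies. For $m_N=1$~TeV, $\bar m=0.05$~eV and $\epsilon=0.05$, it gives
\begin{equation}
s=0.056\pm0.007,\qquad|u_e|<0.04,
\end{equation}
while $\sigma_1>44$~MeV and $\sigma_2<0.23$~MeV. For $m_{N_k}\gg M_W$, the rates $N_k\to W\ell_{L\alpha}$ are proportional to $m_{N_k}|(U_N^\dagger M_D)_{k\alpha}|^2$~\cite{ST18}. Therefore
\begin{equation}
\sum_k\frac{\Gamma(N_k\to W\ell_{L\alpha})}{m_{N_k}}\propto(M_D^\dagger M_D)_{\alpha\alpha}=\sigma_1^2|u_\alpha|^2+{\cal O}(d^2).
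\end{equation}
These sums are close to the ratio $0:m_\mu:m_\tau$. No knowledge of the heavy mixings is needed for this prediction.

An extra contribution to $M_\nu$ of norm $m_{II}$, from the left triplet vev or from loops, is easily included. In \eqref{S1}, replace $x^TM_\nu x$ by ${\rm Re}\,x^TM_\nu x+m_{II}|x|^2$. In $d$, replace $\bar m$ by $\bar m+m_{II}$. The same proofs give
\begin{equation}
m_N\ge\kappa^2\left[\Lambda_3(\lambda)-\lambda^2m_{II}\right],\qquad
m_Nt\ge4\kappa^2G\left[G\left(1-\frac{m_{II}}{t}\right)-\mu_0\right].
\end{equation}
The limits are thus stable for $m_{II}\ll m_0$. They can disappear when $m_{II}$ is comparable to the light masses, as it is in the data sets of~\cite{Kiers}. The flavor prediction survives in that case, with the larger $d$, and the sum rule applies to the type I part of $M_\nu$.

\section{Summary and Outlook}

The parameter that controls RH quark mixing is constrained by neutrino mass. Parity gives $M_D$ an anti-Hermitian part set by $\epsilon m_\tau$. The see-saw can accommodate a large $M_D$ in one direction only, and for generic light neutrinos it is not the required one. The resulting bound \eqref{main} needs no expansion in $\epsilon$ and no assumption on textures. For TeV-scale $N$'s and a lightest neutrino around or below a meV, it improves the quark limit by more than two orders of magnitude. For small $m_0$ its leading coefficient is exact.

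A large spontaneous phase remains possible near the sum rule \eqref{sumrule}. There, heavy neutrino decays into $W$ and left-handed leptons have a flavor pattern fixed by the charged lepton masses.

We have not shown that \eqref{main} is optimal for every light spectrum. Nor have we redone the global fit of meson observables with the new limit imposed. Such a fit would turn the bound into a lower limit on $M_{W_R}$ as a function of the lightest neutrino mass.

\end{document}
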